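\documentclass[reqno,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{thA}{Theorem A}
\newtheorem*{thB}{Theorem B}
\newtheorem*{thC}{Theorem C}
\newtheorem*{claim*}{Claim}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{question}{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\inv}{^{-1}}
\newcommand{\Go}{G^{\circ}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Ram}{Ram}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}

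\begin{document}

\title[Lascar's theorem in finite transcendence degree]{Lascar's simplicity theorem in finite transcendence degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Algebraically closed fields, Automorphism groups, Simple groups, Absolute Galois groups}
\subjclass{03C60, 12F20, 20E32, 22D05}

\begin{abstract}
Let $F/k$ be a proper extension of algebraically closed fields of finite transcendence degree. We show that the automorphisms of $F$ over $k$ with finite orbits generate a simple group, which lies in every non-trivial normal subgroup of $\Aut(F/k)$. In this form, Lascar's simplicity theorem holds for all proper extensions of algebraically closed fields. In finite transcendence degree, the quotient maps onto the free abelian group on the finite simple groups, which answers a question of Rovinsky.
\end{abstract}

\maketitle

\section{Introduction}

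Lascar proved in \cite{dL92} that the group of strong automorphisms of a countable saturated strongly minimal set is simple modulo its bounded elements, and in \cite{dL97} that $\Aut(\mathbb C/\overline{\Q})$ is simple. Evans, Ghadernezhad and Tent \cite{EGT16} obtained the corresponding result for countable saturated differentially closed fields. Blossier, Chatzidakis, Hardouin and Martin-Pizarro \cite{BCHM} then gave a common treatment of uncountable saturated and $\kappa$-prime models of several theories of fields with operators. In their setting, four conjugates of $\tau$ and $\tau\inv$ suffice to express any automorphism fixing the non-generic elements, as soon as $\tau$ is such an automorphism which moves the generic type maximally.

All of these proofs move small subsets to independent copies of themselves, and so they need a model of infinite dimension. For algebraically closed fields, and for pairs of such fields, this leaves out the groups $G=\Aut(F/k)$, where $F/k$ is an extension of algebraically closed fields of finite transcendence degree $n\ge 1$. The first example is the automorphism group of $\overline{\Q(t)}$ over $\overline{\Q}$.

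These groups are of a different nature. They are locally compact, and the absolute Galois groups of all $n$-dimensional function fields over $k$ occur as their compact open subgroups. They are not simple, because the modulus $\chi\colon G\to\Q_{>0}$ of the Haar measure is non-trivial. Rovinsky studied them in connection with motives, and proved that the subgroup $\Go$ generated by the compact subgroups is \emph{topologically} simple \cite[Theorem 2.9]{mR05}. This does not determine the abstract normal subgroups: the absolute Galois group of a function field has many proper dense normal subgroups, even of index two, and one has to rule out that this happens for $\Go$. Rovinsky also pointed out how little is known about $G/\Go$, and left open whether $\Go$ is the kernel of $\chi$ (see the introduction of \cite{mR05} and the survey \cite{mRsurvey}).

Call an automorphism of $F$ \emph{locally finite} if all its orbits are finite. The group $\Go$ is generated by the locally finite elements of $G$, a description which makes sense in any transcendence degree. Our main result holds in all characteristics and for fields of any cardinality.

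\begin{thA}\textup{(}cf.\ Theorem \ref{T:main}\textup{)}
Let $F/k$ be a proper extension of algebraically closed fields of finite transcendence degree, and let $\tau$ be a non-trivial element of $G=\Aut(F/k)$. Every locally finite element of $G$ is a product of sixteen conjugates of $\tau$ and $\tau\inv$ by elements of $\Go$.

In particular, $\Go$ is simple as an abstract group, and it is contained in every non-trivial normal subgroup of $G$.
\end{thA}

Thus every non-trivial normal subgroup of $G$ is open. There are many more of them than the modulus accounts for.

\begin{thB}\textup{(}cf.\ Theorem \ref{T:quotient} \& Proposition \ref{P:affine}\textup{)}
In the situation of Theorem A, the group $G/\Go$ maps onto the free abelian group on the isomorphism classes of finite simple groups, and $\ker(\chi)/\Go$ maps onto the free abelian group on the non-abelian ones. In particular $\Go\ne\ker(\chi)$.

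In transcendence degree one and positive characteristic, $G/\Go$ is not abelian.
\end{thB}

Combining these results with those of Lascar, we obtain a statement with no hypothesis of saturation or dimension.

\begin{thC}\textup{(}cf.\ Theorem \ref{T:all} \& Corollary \ref{C:absolute}\textup{)}
For every proper extension $F/k$ of algebraically closed fields, the locally finite elements of $\Aut(F/k)$ generate a simple group. It equals $\Aut(F/k)$ if and only if the transcendence degree is infinite.

If $k$ is the algebraic closure of the prime field, then every normal subgroup of $\Aut(F)$ either contains this simple group or consists of powers of the Frobenius map \textup{(}so is trivial in characteristic zero\textup{)}.
\end{thC}

In the proof of Theorem A, ramification takes the place of independence, and compactness takes the place of the back-and-forth construction. In Section \ref{S:rigid} we find four automorphisms of finite order with the following property: however they are extended to $F$, every element of the absolute Galois group of $k(x_1,\ldots,x_n)$ is a product of four commutators with these extensions. The criterion we use is a version for several automorphisms of a result from difference algebra, which goes back to Babbitt \cite{aB62}: an automorphism with no invariant finite separable extension extends to the algebraic closure in only one way up to conjugacy (see \cite[Lemma 2.8]{CH99}). In Section \ref{S:main} we show that each of the four extensions can be taken to be a product of a conjugate of $\tau\inv$ and a conjugate of $\tau$. Here we borrow from \cite[Lemma 2.4]{mR05} the idea of displacing a branch locus by a projective transformation.

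Theorem B is proved in Section \ref{S:quot} by counting composition factors of Galois groups. Such a count was used for the commensurator of a free group by Barnea, Ershov, Le Boudec, Reid, Vannacci and Weigel \cite{BELRVW}. We do not determine the discrete group $G/\Go$ completely.

\section{Preliminaries}\label{S:prel}

Fix an algebraically closed field $k$ and a proper algebraically closed extension $F$, and set $G=\Aut(F/k)$. All fields lie between $k$ and $F$. Except in Section \ref{S:annex}, all automorphisms fix $k$ pointwise. We write $g^f=fgf\inv$ and $[f,g]=fgf\inv g\inv$.

\begin{definition}
A \emph{base field} is a field $K$ over which $F$ is algebraic. It is \emph{rational} if it is generated over $k$ by a transcendence basis of $F$, and it is a \emph{function field} if it is finitely generated over $k$. We put $U_K=\Aut(F/K)$, and identify this group with the absolute Galois group of $K$.
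\end{definition}

Every isomorphism between base fields extends to an element of $G$, and $gU_Kg\inv=U_{g(K)}$ for $g$ in $G$. In finite transcendence degree, the groups $U_K$ with $K$ a function field are a basis of neighbourhoods of the identity for the locally compact topology of $G$.

\begin{definition}
An element of $G$ is \emph{locally finite} if all its orbits on $F$ are finite. The normal subgroup of $G$ generated by these elements is denoted by $\Go$.
\end{definition}

\begin{remark}\label{R:lf}~
\begin{enumerate}[(a)]
\item An element $\sigma$ of $G$ is locally finite if and only if it belongs to $U_K$ for some rational base field $K$. Indeed, if its orbits are finite, then $F$ is algebraic over its fixed field, which therefore contains a transcendence basis. The converse is clear.
\item If $\sigma$ induces an automorphism of finite order of a base field $K$, then a power of $\sigma$ lies in $U_K$, so $\sigma$ is locally finite.
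\item Let $x_1,\ldots,x_m$ be distinct members of a transcendence basis $B$. The group $\PGL_{m+1}(k)$ acts on $k(B)$ by projective transformations of these variables, fixing the others. This group is simple and has torsion, so it is generated by its elements of finite order. By (a) and (b), every extension to $F$ of one of its elements belongs to $\Go$.
\end{enumerate}
\end{remark}

We regard $K=k(x_1,\ldots,x_n)$ as the function field of $\PP^n$. By points of a variety we mean $k$-points. A finite separable extension $L$ of $K$ is \emph{unramified over} an open subset $W$ of $\PP^n$ if the normalisation of $W$ in $L$ is \'etale over $W$. There is a largest such $W$, and its complement is the \emph{branch locus} $\Ram(L)$. If $K\subseteq L_0\subseteq L$, then $\Ram(L_0)\subseteq\Ram(L)$.

\begin{fact}\label{F:purity}\textup{(}\cite[X.3.1 and XI.1.1]{SGA1}\textup{)}
The branch locus $\Ram(L)$ is a finite union of irreducible hypersurfaces. If it is empty, then $L=K$.
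\end{fact}

A birational transformation $\gamma$ of $\PP^n$ acts on $K$ by $R\mapsto R\circ\gamma\inv$. If $h$ in $G$ extends this action and $\gamma$ restricts to an automorphism of an open set $W$, then
\[ \Ram(h(L))\cap W=\gamma\bigl(\Ram(L)\cap W\bigr). \]

\begin{lemma}\label{L:hyperplanes}
For every finite set $\mathcal H$ of hyperplanes of $\PP^n$, there is an element $\gamma$ of finite order in $\PGL_{n+1}(k)$ which maps no member of $\mathcal H$ to a member of $\mathcal H$.
\end{lemma}
\begin{proof}
Take any non-trivial $\gamma_0$ of finite order. For $H$ and $H'$ in $\mathcal H$, the condition $\gamma_0\delta(H)\ne\delta(H')$ on $\delta$ defines an open subset of $\PGL_{n+1}$. This subset is non-empty, because $\gamma_0$ moves some hyperplane and the action on hyperplanes is doubly transitive. By irreducibility, some $\delta$ satisfies all of these conditions. Set $\gamma=\delta\inv\gamma_0\delta$.
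\end{proof}

\section{Rigid systems}\label{S:rigid}

If $\theta$ is an automorphism of a base field $K$ and $L/K$ is Galois, then the image of $L$ under an extension of $\theta$ to $F$ does not depend on the extension. We may therefore speak of $L$ being invariant under $\theta$.

\begin{definition}\label{D:rigid}
A \emph{rigid system} over a base field $K$ consists of a finite Galois extension $K'$ of $K$, automorphisms $\alpha_1,\ldots,\alpha_r$ of $K'$ and automorphisms $\beta_1,\ldots,\beta_s$ of $K$ such that:
\begin{enumerate}[(a)]
\item the group generated by the $\alpha_i$'s contains $\Gal(K'/K)$;
\item if $L$ is a finite Galois extension of $K$ which is invariant under every $\beta_j$, and $K'L$ is invariant under every $\alpha_i$, then $L=K$.
\end{enumerate}
\end{definition}

We allow $K'=K$ and $r=0$. The auxiliary field $K'$ is there for the sake of $\overline{\mathbb F}_p(x)$, whose automorphism group over $\overline{\mathbb F}_p$ is a union of finite groups.

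\begin{prop}\label{P:lang}
Consider a rigid system over $K$, and extend each $\alpha_i$ and each $\beta_j$ arbitrarily to an element of $G$, denoted by the same letter. Then every element of $U_K$ is of the form
\[ [v_1,\alpha_1]\cdots[v_r,\alpha_r]\,[w_1,\beta_1]\cdots[w_s,\beta_s], \]
with $v_1,\ldots,v_r$ in $U_{K'}$ and $w_1,\ldots,w_s$ in $U_K$.
\end{prop}
\begin{proof}
The first $r$ commutators lie in $U_{K'}$ and the others lie in $U_K$. The set $X$ of all such products is thus a compact subset of $U_K$, and it is enough to prove that it is dense. Fix a finite Galois extension $L_0$ of $K$ containing $K'$, and put $Y=U_{L_0}X$. We must show that $Y=U_K$.

Say that a finite separable extension $L$ of $K$ is \emph{absorbed} if $U_LY=Y$. The field $L_0$ is absorbed, and so is every finite separable extension of an absorbed field. The intersection of two absorbed fields $L$ and $L'$ is absorbed, since $U_{L\cap L'}$ is generated by $U_L$ and $U_{L'}$. If $L\subseteq L_0$ is absorbed, then $Y=U_LX$.

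\begin{claim*}
Let $L\subseteq L_0$ be absorbed. If $L$ is a Galois extension of $K'$, then every $\alpha_i(L)$ is absorbed. If $L$ is a Galois extension of $K$, then every $\beta_j(L)$ is absorbed.
\end{claim*}
\begin{proof}[Proof of Claim]
Put $\theta=\alpha_i$ and $V=U_{K'}$ in the first case, and $\theta=\beta_j$ and $V=U_K$ in the second. Both $N=U_L$ and $N'=U_{\theta(L)}=\theta N\theta\inv$ are normal subgroups of $V$. Write an element $x$ of $X$ as $a[v,\theta]b$, where $a$ and $b$ are the products of the commutators before and after the one under consideration. In both cases, $a$ and $v$ belong to $V$. For $m$ in $N$, the set $X$ contains
\[ a[vm,\theta]b= m^{av}\cdot(\theta m\inv\theta\inv)^{av}\cdot x. \]
The first factor lies in $N$, and the second runs through $N'$ as $m$ runs through $N$. Hence $N'x\subseteq NX=Y$. It follows that $N'Y=NN'X\subseteq Y$.
\end{proof}

Let $L_1\subseteq L_0$ be minimal among the absorbed Galois extensions of $K'$. By the Claim, $L_1\cap\alpha_i(L_1)$ is another such extension. So $L_1\subseteq\alpha_i(L_1)$, and these fields are equal because they have the same degree over $K'$. By condition (a), the group generated by $U_{K'}$ and the $\alpha_i$'s contains $U_K$. As this group leaves $L_1$ invariant, $L_1$ is Galois over $K$.

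Now let $L_2\subseteq L_1$ be minimal among the absorbed Galois extensions of $K$. In the same way, $L_2$ is invariant under every $\beta_j$. The field $K'L_2\subseteq L_1$ is absorbed and Galois over $K'$, so it equals $L_1$ and is invariant under every $\alpha_i$. Condition (b) gives $L_2=K$. Thus $K$ is absorbed, and $Y=U_K$.
\end{proof}

\begin{prop}\label{P:four}
If the transcendence degree $n$ of $F/k$ is finite, then over every rational base field $K$ there is a rigid system with $r+s=4$ in which all four automorphisms have finite order.
\end{prop}
\begin{proof}
Assume first that $n\ge2$, and write $K=k(x_1,\ldots,x_n)$. Take $K'=K$ and $r=0$. Let $\beta_1$ permute the variables cyclically, and let
\[ \beta_2(x_2)=x_2\inv\quad\text{ and }\quad\beta_3(x_2)=x_1x_2\inv, \]
the other variables being fixed by these two involutions. Let $\beta_4$ be given by Lemma \ref{L:hyperplanes} for the $n+1$ coordinate hyperplanes.

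Suppose that the finite Galois extension $L$ of $K$ is invariant under these four maps. The first three are automorphisms of the torus $T=\mathbb G_m^n$, so they preserve $\Ram(L)\cap T$. This set is defined by a square-free Laurent polynomial $P$, unique up to a scalar and a monomial factor. The finite set $D\subseteq\Z^n$ of differences of exponent vectors occurring in $P$ is therefore invariant under the induced linear maps. Now $\beta_3\beta_2$ acts on exponent vectors by
\[ (m_1,m_2,\ldots,m_n)\mapsto(m_1-m_2,m_2,\ldots,m_n), \]
so $m_2=0$ for every vector in $D$. Invariance under $\beta_1$ gives $D=\{0\}$. Hence $P$ is a unit and $\Ram(L)$ does not meet $T$. Its components are thus coordinate hyperplanes, and they are permuted by $\beta_4$. So there are none, and $L=K$ by Fact \ref{F:purity}.

Assume now that $K=k(y)$. Choose a prime $\ell$ different from the characteristic, a primitive $\ell$-th root of unity $\zeta$, and $x$ in $F$ with $x^\ell=y$. Set $K'=k(x)$ and
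\[ \alpha_1(x)=\zeta x,\qquad\alpha_2(x)=1-x,\qquad\beta_1(y)=1-y. \]
Condition (a) of Definition \ref{D:rigid} holds. In order to choose $\beta_2$, consider the graph on $k$ which joins $b$ to $1-b$ for every $b$, and $a^\ell$ to $(1-a)^\ell$ for every $a\ne0,1$.

\begin{claim*}
Every finite connected component of this graph contains $0$.
\end{claim*}
\begin{proof}[Proof of Claim]
Suppose that a finite component $C$ does not contain $0$. Then it does not contain $1$ either. Let $P(y)=\prod_{b\in C}(y-b)$. The polynomials $P(y)$ and $P(x^\ell)$ have simple roots, and each set of roots is invariant under $t\mapsto1-t$. Hence each of them is invariant up to sign under this substitution. The non-constant polynomial $R=P^2-P(0)^2$ therefore satisfies
\[ R(1-y)=R(y)\quad\text{ and }\quad R((1-x)^\ell)=R(x^\ell). \]
By the first identity, $R$ vanishes to the same order $e\ge1$ at $0$ and at $1$. Then $R(x^\ell)$ vanishes to order $\ell e$ at $0$ and to order $e$ at $1$, contradicting the second identity.
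\end{proof}

Let $S\subseteq\PP^1$ consist of $\infty$ and of the component of $0$, if that component is finite, and of $\infty$ alone otherwise. Lemma \ref{L:hyperplanes} gives $\beta_2$ of finite order in $\PGL_2(k)$ with $\beta_2(S)\cap S=\emptyset$.

Let $L$ be as in condition (b). The set $\Ram(L)$ is invariant under $b\mapsto1-b$, and so is the branch locus of $K'L/K'$ in the $x$-line. As $x\mapsto x^\ell$ is \'etale on $\mathbb G_m$, a point $a\ne0,\infty$ lies in the latter if and only if $a^\ell$ lies in $\Ram(L)$. Consequently $\Ram(L)\cap k$ is a union of finite components of the graph, and $\Ram(L)\subseteq S$ by the Claim. Being invariant under $\beta_2$, this set is empty, so $L=K$.
\end{proof}

\section{Conjugates of a single automorphism}\label{S:main}

{\bf In this section, the transcendence degree $n$ of $F/k$ is finite and $\tau$ is a non-trivial element of $G$.}

\medskip
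Consider the set
\[ C_\tau=\{(\tau\inv)^f\,\tau^g\mid f,g\in\Go\}. \]
It is closed under inverses and under conjugation by $\Go$, and it does not change if $\tau$ is replaced by a $\Go$-conjugate. We will show that every locally finite automorphism can be approximated by elements of $C_\tau$. For this we view $\tau$ as a correspondence on projective space.

\begin{remark}\label{R:corr}
Let $K=k(x_1,\ldots,x_n)$ be a rational base field which is not fixed pointwise by $\tau$, and let $M=K\tau(K)$. There is a dense open subset $W$ of $\PP^n$ such that the normalisation $p\colon Z\to W$ of $W$ in $M$ has the following properties:
\begin{enumerate}[(a)]
\item there is a morphism $q\colon Z\to\PP^n$ with $\tau(R)=R\circ q$ for all $R$ in $K$;
\item $p(z)\ne q(z)$ for every point $z$ of $Z$;
\item the separable closure of $K$ in $M$ is unramified over $W$.
\end{enumerate}
Indeed, the functions $\tau(x_i)$ define a rational map $q\neq p$ on the normalisation of $\PP^n$ in $M$. So (a) and (b) hold outside a proper closed subset, whose image under the finite map $p$ is a proper closed subset of $\PP^n$. Remove this image and the branch locus occurring in (c).
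\end{remark}

\begin{lemma}\label{L:move}
For every function field $K$, some $\Go$-conjugate of $\tau$ does not fix $K$ pointwise.
\end{lemma}
\begin{proof}
Otherwise $\tau$ fixes pointwise the $\Go$-invariant field $E$ generated by all $g(K)$ with $g$ in $\Go$. An element moved by $\tau$ is transcendental over $k$, so there is a rational base field $K_1$ which $\tau$ does not fix pointwise. Take $x$ in $K\setminus k$. The roots of its minimal polynomial over $K_1$ are images of $x$ under $U_{K_1}\subseteq\Go$, so the coefficients lie in $E\cap K_1$. One of these coefficients, say $R$, is not in $k$.

By Remark \ref{R:lf}(c), the function $R\circ\gamma$ lies in $E$ for every $\gamma$ in $\PGL_{n+1}(k)$, so it is fixed by $\tau$. With $Z$, $p$ and $q$ as in Remark \ref{R:corr} for $K_1$, this says that $R\circ\gamma\circ p=R\circ\gamma\circ q$. Given a point $z$ of $Z$, we can however choose $\gamma$ sending the distinct points $p(z)$ and $q(z)$ to points at which $R$ is regular and takes different values. This is a contradiction.
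\end{proof}

The next lemma is our substitute for moving a set to an independent copy.

\begin{lemma}\label{L:disjoint}
Let $K$ be a rational base field which is not fixed pointwise by $\tau$, and let $L$ be a finite Galois extension of $K$. There is some $h$ in $\Go$ with $h(K)=K$ such that $L'=h(L)$ satisfies
\[ L'\cap K\tau(L')=K. \]
\end{lemma}
\begin{proof}
Take $M$, $W$, $Z$, $p$ and $q$ as in Remark \ref{R:corr}. Let $B=\Ram(L)$, and choose a point $b_i$ on each irreducible component $B_i$ of $B$. For $\gamma$ in $\PGL_{n+1}(k)$, set
\[ W_\gamma=W\setminus p\bigl(q\inv(\gamma B)\bigr), \]
which is open because $p$ is finite.

\begin{claim*}
For every $i$, the set $\Omega_i$ of those $\gamma$ with $\gamma b_i\in W_\gamma$ is open and non-empty.
\end{claim*}
\begin{proof}[Proof of Claim]
Let $O$ be the open set of those $\gamma$ with $\gamma b_i\in W$. Then $O\setminus\Omega_i$ is the image of the closed set
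\[ \{(\gamma,z)\in O\times Z\mid p(z)=\gamma b_i\text{ and }\gamma\inv q(z)\in B\} \]
under the first projection. This map is finite, since $p$ is, so $\Omega_i$ is open.

Now fix a point $w$ of $W$. The finite set $q(p\inv(w))$ does not contain $w$. The transformations with $\gamma b_i=w$ form an irreducible variety. For each point $w'\ne w$, the condition $\gamma\inv w'\notin B$ defines an open subset of this variety, which is non-empty by double transitivity. Some $\gamma$ therefore satisfies this condition for all $w'$ in $q(p\inv(w))$, and it belongs to $\Omega_i$.
\end{proof}

Choose $\gamma$ in all the $\Omega_i$'s, and let $h$ extend its action on $K$. Then $h$ lies in $\Go$ by Remark \ref{R:lf}(c), and $\Ram(L')=\gamma B$.

The normalisation of $\PP^n$ in $L'$ is \'etale outside $\gamma B$. Its pull-back along $q$ is thus a finite \'etale cover of $p\inv(W_\gamma)$, and $M\tau(L')=K\tau(L')$ is the function field of one of its components. The map $p$ is the composition of a finite radicial surjection and a finite \'etale map, by Remark \ref{R:corr}(c), and finite \'etale covers descend along finite radicial surjections \cite[IX.4.10]{SGA1}. Hence the separable closure of $K$ in $K\tau(L')$ is unramified over $W_\gamma$.

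It follows that the branch locus of $L'\cap K\tau(L')$ is disjoint from $W_\gamma$. It is also contained in $\gamma B$, so it is a union of some of the hypersurfaces $\gamma B_i$. Each of these meets $W_\gamma$ in the point $\gamma b_i$. The branch locus is therefore empty, and Fact \ref{F:purity} gives the result.
\end{proof}

\begin{prop}\label{P:approx}
For every locally finite $\sigma$ in $G$ and every function field $L_0$, some element of $C_\tau$ agrees with $\sigma$ on $L_0$.
\end{prop}
\begin{proof}
Choose a rational base field $K$ with $\sigma\in U_K$, and a finite Galois extension $L$ of $K$ with $U_L\subseteq U_{L_0}$. It suffices to find an element of $C_\tau$ which agrees with $\sigma$ on $L$. By Lemma \ref{L:move}, we may assume that $\tau$ does not fix $K$ pointwise. Let $h$ and $L'=h(L)$ be given by Lemma \ref{L:disjoint}.

The automorphism $\sigma^h$ induces an element of $\Gal(L'/K)$. Since $L'/K$ is Galois and $L'\cap K\tau(L')=K$, there is some $v$ in $U_K$ which agrees with $\sigma^h$ on $L'$ and fixes $\tau(L')$ pointwise. The element $c=\tau\inv v\inv\tau v$ belongs to $C_\tau$. For $a$ in $L'$, the element $\tau v(a)$ lies in $\tau(L')$ and is fixed by $v\inv$, so
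\[ c(a)=v(a)=\sigma^h(a). \]
Therefore $h\inv ch\in C_\tau$ agrees with $\sigma$ on $L$.
\end{proof}

A rigid system only prescribes automorphisms on a function field. This is what turns the approximation into an exact identity.

\begin{theorem}\label{T:main}
Let $F/k$ be a proper extension of algebraically closed fields of finite transcendence degree, and let $\tau$ be a non-trivial element of $G$. Every locally finite element of $G$ is a product of sixteen conjugates of $\tau$ and $\tau\inv$ by elements of $\Go$.

Consequently, every non-trivial subgroup of $G$ normalised by $\Go$ contains $\Go$, and $\Go$ is simple.
\end{theorem}
\begin{proof}
Let $\sigma$ be locally finite, and choose a rational base field $K$ with $\sigma\in U_K$. Take a rigid system over $K$ as in Proposition \ref{P:four}. Each of its four automorphisms is an automorphism of finite order of a function field, so its extensions to $F$ are locally finite by Remark \ref{R:lf}(b). By Proposition \ref{P:approx}, they have extensions $\theta_1,\ldots,\theta_4$ which lie in $C_\tau$. Proposition \ref{P:lang}, applied to these extensions, gives $u_1,\ldots,u_4$ in $U_K\subseteq\Go$ with
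\[ \sigma=[u_1,\theta_1]\,[u_2,\theta_2]\,[u_3,\theta_3]\,[u_4,\theta_4]. \]
Each factor $[u_i,\theta_i]=\theta_i^{u_i}\theta_i\inv$ is a product of two elements of $C_\tau$, hence of four $\Go$-conjugates of $\tau$ and $\tau\inv$. The last assertion follows, as the locally finite elements generate $\Go$.
\end{proof}

\begin{cor}
Every non-trivial normal subgroup of $G$ is open. A homomorphism from $G$ to a topological group is therefore injective or continuous. \qed
\end{cor}

\section{Composition factors yield quotients}\label{S:quot}

{\bf We continue to assume that the transcendence degree $n$ is finite.}

\medskip
Let $\Lambda$ be the free abelian group on the isomorphism classes of finite simple groups, including those of prime order. For a finite group $H$, let $[H]\in\Lambda$ be the sum of its composition factors, with multiplicities. Given function fields $K\subseteq L$, choose a finite normal extension $N$ of $K$ containing $L$ and set
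\[ j(L/K)=[\Aut(N/K)]-[\Aut(N/L)]. \]
Replacing $N$ by a larger field $N'$ adds $[\Aut(N'/N)]$ to both terms, so $j(L/K)$ is well defined. For $K\subseteq L\subseteq M$, computing with a single $N$ gives $j(M/K)=j(M/L)+j(L/K)$. Moreover $j(g(L)/g(K))=j(L/K)$ for $g$ in $G$.

\begin{definition}\label{D:J}
For $g$ in $G$, choose a function field $K$ and a function field $L$ containing $K$ and $g(K)$, and set
\[ J(g)=j(L/g(K))-j(L/K). \]
\end{definition}

\begin{lemma}\label{L:J}
The element $J(g)$ does not depend on $K$ or $L$. The map $J\colon G\to\Lambda$ is a homomorphism which vanishes on $\Go$. Its composition with the homomorphism $\Lambda\to\Q_{>0}$ sending $[S]$ to $|S|$ is the modulus $\chi$.
\end{lemma}
\begin{proof}
Enlarging $L$ to $L_1$ adds $j(L_1/L)$ to both terms. Enlarging $K$ to $K_1$ subtracts $j(g(K_1)/g(K))=j(K_1/K)$ from both terms. Since any two function fields lie in a third, $J$ is well defined. For $L$ large enough,
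\[ J(gh)=\bigl(j(L/gh(K))-j(L/h(K))\bigr)+\bigl(j(L/h(K))-j(L/K)\bigr)=J(g)+J(h). \]
If $g$ is locally finite, we may choose $K$ with $g(K)=K$, so $J(g)=0$. Finally, the image of $j(L/K)$ in $\Q_{>0}$ is the index $[U_K:U_L]$. So the image of $J(g)$ is the ratio of the Haar measures of $gU_Kg\inv$ and $U_K$, which is $\chi(g)$.
\end{proof}

\begin{remark}
In characteristic zero, the polynomial $x^5-x$ has four distinct critical values, so its monodromy group is $\Sym(5)$. If $g$ sends $x_1^5$ to $x_1^5-x_1$ and fixes $x_2,\ldots,x_n$, then
\[ J(g)=[\Alt(5)]-[\Alt(4)]-[\Z/5\Z]\ne0, \]
whereas $\chi(g)=1$. This is an explicit element of $\ker(\chi)\setminus\Go$.
\end{remark}

To compute the image of $J$, we use the following form of Bertini's theorem \cite[Th\'eor\`eme 6.3]{jJ83}: a connected finite \'etale cover of a dense open subset of a projective space remains connected over a general line. The next lemma is classical. We give a proof which works in every characteristic.

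\begin{lemma}\label{L:monodromy}
Let $C$ be a smooth connected projective curve over $k$. For every sufficiently large $d$, there is some $t$ in $k(C)$ such that $k(C)/k(t)$ is separable of degree $d$ and its Galois closure has group $\Alt(d)$ or $\Sym(d)$.
\end{lemma}
\begin{proof}
Let $e$ be the genus of $C$, and take a line bundle $\mathcal L$ of degree $d>\max\{(2e)!,4\}$. It is very ample, so the reduced divisors form a dense open subset $W$ of the projective space $|\mathcal L|$. The pairs $(P,D)$ with $P\in D\in W$ form a finite \'etale cover of $W$ of degree $d$. Let $H\le\Sym(d)$ be its monodromy group.

Put $m=d-2e$. By the Riemann--Roch theorem, the divisors in $|\mathcal L|$ through any $m$ distinct points form a projective space of dimension $e$. The variety of tuples $(P_1,\ldots,P_m,D)$, where the $P_i$'s are distinct points of $D\in|\mathcal L|$, is thus a projective bundle over an open subset of $C^m$, and is irreducible. Hence $H$ is $m$-transitive. Its index in $\Sym(d)$ is then at most $(2e)!<d$, so $H$ contains $\Alt(d)$.

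A general line in $|\mathcal L|$ is a pencil without base points, and defines a function $t$ of degree $d$. By Bertini's theorem, applied to the Galois closure of the above cover, its monodromy group is still $H$.
\end{proof}

\begin{theorem}\label{T:quotient}
The homomorphism $J\colon G\to\Lambda$ is surjective. It induces a surjection from $\ker(\chi)/\Go$ onto the free abelian group on the isomorphism classes of non-abelian finite simple groups.
\end{theorem}
\begin{proof}
Let $S$ be a finite simple group, and fix a transcendence basis $x_1,\ldots,x_n$. As $S$ embeds in every large alternating group, Lemma \ref{L:monodromy} gives a Galois extension $N/E$ with group $S$, where $E$ and $N$ are function fields of curves. We may place them inside the algebraic closure of $k(x_1)$. Applying the lemma to both curves with the same $d$, we obtain $t$ in $N$ and $t'$ in $E$.

Write $E^*=E(x_2,\ldots,x_n)$, and likewise for the other fields. Adjoining these variables does not change any of the Galois groups involved. Since $[\Sym(d)]-[\Sym(d-1)]=[\Alt(d)]-[\Alt(d-1)]$, we have
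\[ j(N^*/k(t)^*)=[\Alt(d)]-[\Alt(d-1)]=j(E^*/k(t')^*). \]
Let $g$ in $G$ send $t$ to $t'$ and fix $x_2,\ldots,x_n$. Then
\[ J(g)=j(N^*/k(t')^*)-j(N^*/k(t)^*)=j(N^*/E^*)=[S]. \]
So $J$ is surjective. By Lemma \ref{L:J}, it maps $\ker(\chi)$ onto the group of those $\sum m_S[S]$ with $\prod|S|^{m_S}=1$. In such a sum, the finitely many non-zero coefficients of non-abelian groups may be chosen freely, and they determine the coefficients of the groups of prime order.
\end{proof}

In positive characteristic, wild ramification gives a further quotient.

\begin{prop}\label{P:affine}
If $n=1$ and $k$ has characteristic $p>0$, then $G/\Go$ maps onto a non-abelian group of affine transformations of $\Q$.
\end{prop}
\begin{proof}
For function fields $K\subseteq L$ of separable degree $d$, let
\[ a(L/K)=\sum_P\bigl(d-\#\{\text{places of $L$ above $P$}\}\bigr), \]
where $P$ runs through the places of $K$ over $k$. Only finitely many terms are non-zero. If $M/L$ has separable degree $d'$, then grouping the places of $M$ according to their restriction to $L$ gives $a(M/K)=d'a(L/K)+a(M/L)$. The affine maps
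\[ A_{L/K}(t)=dt-a(L/K) \]
therefore satisfy $A_{M/K}=A_{M/L}\circ A_{L/K}$. They also satisfy $A_{g(L)/g(K)}=A_{L/K}$.

Fix $K=k(x)$. For $g$ in $G$, the map $\rho(g)=A_{L/K}\inv\circ A_{L/g(K)}$ does not depend on the function field $L\supseteq Kg(K)$. For $L$ large enough,
\[ \rho(gh)=\bigl(A_{L/K}\inv\circ A_{L/g(K)}\bigr)\circ\bigl(A_{L/g(K)}\inv\circ A_{L/gh(K)}\bigr)=\rho(g)\circ\rho(h). \]
The kernel of $\rho$ contains $U_K$, so it contains $\Go$ by Theorem \ref{T:main}.

Let $\ell\ne p$ be a prime, and take $g$ and $h$ in $G$ with $g(x)=x^\ell$ and $h(x)=x^p-x$. Then
\[ \rho(g)(t)=\ell t-2(\ell-1)\quad\text{ and }\quad\rho(h)(t)=pt-(p-1). \]
The unique fixed points of these maps are $2$ and $1$ respectively, so the maps do not commute.
\end{proof}

\section{Annex: Arbitrary transcendence degree}\label{S:annex}

We now drop the assumption on the transcendence degree and deduce Theorem C. The following is due to Lascar.

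\begin{fact}\label{F:Lascar}
The group $\Aut(F/k)$ is simple in each of the following cases:
\begin{enumerate}[(a)]
\item $F$ is countable and has infinite transcendence degree over $k$;
\item $F$ has uncountable transcendence degree over $k$.
\end{enumerate}
\end{fact}

For (a), apply \cite[Th\'eor\`eme 2]{dL92} after naming the elements of $k$. No non-trivial $\tau$ in $G$ is bounded, since for every $m$ there are $w_1,\ldots,w_m$ such that the $2m$ elements $w_i$ and $\tau(w_i)$ are algebraically independent over $k$ (see \cite[Lemma 2.7]{mR05} and, for positive characteristic, the appendix of that paper). Part (b) follows from the proof in \cite{dL97}, as observed in \cite{mRsurvey}. It is also covered by the cases of algebraically closed fields and of their pairs in \cite[Theorem B]{BCHM}.

\begin{theorem}\label{T:all}
For every proper extension $F/k$ of algebraically closed fields, the group $\Go$ is simple. It equals $G$ if and only if the transcendence degree of $F/k$ is infinite.
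\end{theorem}
\begin{proof}
In finite transcendence degree, apply Theorems \ref{T:main} and \ref{T:quotient}. In infinite transcendence degree it suffices to show that $G$ is simple, because $\Go$ is a non-trivial normal subgroup. By Fact \ref{F:Lascar}(b), we may assume that there is a transcendence basis $(x_i)_{i\in\Z}$. Let $K$ be the field it generates, and let $\beta$ in $G$ send each $x_i$ to $x_{i+1}$.

The restriction of $\beta$ to $K$ is by itself a rigid system. Indeed, a finite Galois extension $L$ of $K$ is of the form $KL_0$, with $L_0$ finite over some $k(x_{-m},\ldots,x_m)$. The field $\beta^{2m+1}(L_0)$ is algebraic over a disjoint set of variables, so $L$ and $\beta^{2m+1}(L)$ are linearly disjoint over $K$. If $L$ is invariant, then $L=K$.

Let $N$ be the normal closure of a non-trivial $\tau$, and let $\nu$ be any element of $G$. Taking the union of a countable chain, we find a countable algebraically closed subfield $k_0$ of $k$ such that the algebraic closure $F_0$ of $k_0(x_i\mid i\in\Z)$ is invariant under $\tau$, $\nu$ and $\beta$, and contains an element moved by $\tau$. The fields $F_0$ and $k$ are linearly disjoint over $k_0$, so every element of $\Aut(F_0/k_0)$ extends to an element of $G$. By Fact \ref{F:Lascar}(a), the restrictions of $\beta$ and $\nu$ to $F_0$ are products of conjugates of the restrictions of $\tau$ and $\tau\inv$. Extending the conjugating automorphisms, we obtain elements $\beta'$ and $\nu'$ of $N$ which agree with $\beta$ and $\nu$ on $F_0$, and hence on $K$. Proposition \ref{P:lang}, applied to $\beta'$, gives $U_K\subseteq N$. Thus $\nu\in\nu'U_K\subseteq N$.
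\end{proof}

\begin{cor}\label{C:absolute}
Let $k$ be the algebraic closure of the prime field and let $F\ne k$. Every normal subgroup of $\Aut(F)$ either contains the simple group $\Go$ or consists of powers of the Frobenius map, which is understood to be the identity in characteristic zero.
\end{cor}
\begin{proof}
The group $\Go$ is normal in $\Aut(F)$. A normal subgroup which does not contain it meets it trivially, by Theorem \ref{T:all}, and so centralises it. Let $\rho$ in $\Aut(F)$ centralise $\Go$, and extend a given $x$ in $F\setminus k$ to a transcendence basis $B$.

Every element of $\Go$ which fixes $x$ also fixes $\rho(x)$. Hence $\rho(x)$ lies in the perfect closure of $k(B)$ and, by Remark \ref{R:lf}(c), it is invariant under translations of each of the other members of $B$. So $\rho(x)=R(x)$ for some $R$ in the perfect closure of $k(X)$. Since $\rho$ commutes with the extensions of $x\mapsto ax+c$ which fix the rest of $B$, we have
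\[ R(aX+c)=\rho(a)R(X)+\rho(c)\quad\text{ for all } a\in k^\times\text{ and }c\in k. \]
The finite set of poles of $R$ in $k$ is invariant under translations, so it is empty. Setting $X=0$ shows that $R(0)=0$ and that $R$ agrees with $\rho$ on $k$. In particular, $R$ does not depend on $x$. Being multiplicative on the infinite field $k$, it is a monomial $X^m$. Being additive, it is an integral power of the Frobenius map.
\end{proof}

We close with what remains open in finite dimension.

\begin{question}
Suppose that $k$ has characteristic zero and that $F/k$ has finite transcendence degree. Is $\Go$ the kernel of $J$? By Theorems \ref{T:main} and \ref{T:quotient}, a positive answer would identify the non-trivial normal subgroups of $\Aut(F/k)$ with the subgroups of $\Lambda$. Proposition \ref{P:affine} shows that the corresponding statement fails in positive characteristic, at least in transcendence degree one.
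\end{question}

One can also ask for an analogue of Theorem A for the differential and difference fields of \cite{BCHM}, with $F$ replaced by the closure of finitely many generic elements. There the stabiliser of a basis is no longer compact, so the proof of Proposition \ref{P:lang} does not apply.

\end{document}
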